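# A short proof from first principles of the Su–Zhang formulas for $\mathfrak{gl}(m|n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su and Zhang expressed the Kazhdan–Lusztig polynomials of the finite-dimensional simple $\mathfrak{gl}(m|n)$-modules as sums over permutations. They deduced the character formula conjectured by van der Jeugt, Hughes, King and Thierry-Mieg, a finite Weyl-type character formula, and a dimension formula. The known proofs start from Brundan's solution of the character problem. We prove the permutation formula directly from the cohomological definition of the polynomials, using one induction and one long exact sequence. The finite character formula then follows by inclusion–exclusion. No earlier solution of the character problem is used.

## 1. Introduction

### 1.1 Notation

Let $\mathfrak g=\mathfrak{gl}(m|n)=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ over $\mathbb C$, with the upper triangular Borel subalgebra. As in [SZ], all weights are integral. The standard basis $\epsilon_1,\dots,\epsilon_m,\delta_1,\dots,\delta_n$ is orthogonal, with $(\epsilon_i,\epsilon_i)=1$ and $(\delta_j,\delta_j)=-1$.

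Let $\Delta_0^+,\Delta_1^+$ be the sets of even and odd positive roots, with half-sums $\rho_0,\rho_1$. Put
$$\rho=\sum_i(m+1-i)\epsilon_i-\sum_j j\,\delta_j .$$
Then $\rho-(\rho_0-\rho_1)$ is orthogonal to all roots. The *degree* of a weight $\nu$ is $|\nu|=\sum_i(\nu,\epsilon_i)$, so $\mathfrak g_{\pm1}$ changes degree by $\pm1$.

For dominant $\lambda$, let $L_0(\lambda)$ be the simple $\mathfrak g_0$-module of highest weight $\lambda$. The Kac module $K(\lambda)=\operatorname{Ind}_{\mathfrak g_0\oplus\mathfrak g_1}^{\mathfrak g}L_0(\lambda)$ has a unique simple quotient $L(\lambda)$. Serganova's Kazhdan–Lusztig polynomials [Se] are
$$K_{\lambda,\mu}(q)=\sum_{i\ge0}\,[H^i(\mathfrak g_1,L(\lambda)):L_0(\mu)]\,q^i .$$
By contravariant duality, one may equally use $H_i(\mathfrak g_{-1},L(\lambda))$.

We use the weight diagrams of Brundan and Stroppel [BS4], in the notation of [MS]. A dominant weight $\lambda$ is determined by the two sets
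$$A_\lambda=\{(\lambda+\rho,\epsilon_i)\}_{i\le m},\qquad B_\lambda=\{(\lambda+\rho,\delta_j)\}_{j\le n}.$$
Label an integer $\times$ if it lies in both sets, $>$ if only in $A_\lambda$, $<$ if only in $B_\lambda$, and $\circ$ if in neither. The symbols $<$ and $>$, with their positions, form the *core*. The other positions are *free*. For a free position $x$ put
$$\bar x=x-\#\{\text{core positions less than }x\}.$$

Let $X_\lambda$ be the set of crosses. Ignore the core, read $\times$ as an opening bracket and $\circ$ as a closing bracket, and join each cross to its matching circle by a *cap*. For $x,y\in X_\lambda$, write $x\lhd y$ if $y$ lies strictly between the two ends of the cap of $x$.

Suppose $\lambda$ and $\mu$ have the same core. Write $X_\lambda=\{a_1<\dots<a_r\}$ and $X_\mu=\{b_1<\dots<b_r\}$, and put
$$\ell(\lambda,\mu)=\sum_s(\bar a_s-\bar b_s).$$
Call a bijection $\varphi:X_\lambda\to X_\mu$ *admissible* if
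$$\varphi(x)\le x\ \text{ for all }x,\qquad \varphi(x)<\varphi(y)\ \text{ whenever }x\lhd y .$$
Let $\operatorname{inv}\varphi$ be the number of pairs $x<y$ with $\varphi(x)>\varphi(y)$. Define
$$P_{\lambda,\mu}(q)=\sum_{\varphi\text{ admissible}}q^{\,\ell(\lambda,\mu)-2\operatorname{inv}\varphi}.$$

### 1.2 The theorem

**Theorem 1** (Su–Zhang [SZ, Theorem 3.24]). *Let $\lambda,\mu$ be dominant. If their cores differ, then $K_{\lambda,\mu}=0$. If their cores agree, then*
$$K_{\lambda,\mu}(q)=P_{\lambda,\mu}(q),$$
*and this is nonzero if and only if $b_s\le a_s$ for all $s$.*

The proof occupies Sections 2–4. Section 5 derives the character and dimension formulas of [SZ]. Section 6 checks that our statements agree with those of [SZ].

### 1.3 Previous proofs, and what is new

The character problem for $\mathfrak{gl}(m|n)$ was solved by Serganova [Se], using geometric induction, and by Brundan [B], using canonical bases and tilting modules. The routes to closed formulas that I know are the following.

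* Su and Zhang [SZ] assume Brundan's formula for $K_{\lambda,\mu}(q)$ in terms of raising operators. They construct a bijection between sequences of raising operators and permutations.
* Sergeev gave two simpler proofs of the case $q=-1$, one by a sign-reversing involution [S1] and one by creation operators [S2]. Both assume Brundan's theorem on the characters of projective modules. In [S1] he also obtains a finite character formula from Brion's theorem on polyhedra.
* Brundan and Stroppel [BS2, BS4] obtain a different closed formula, that of Lascoux and Schützenberger [LS], through an equivalence with modules over Khovanov's diagram algebra.

What is new here is the proof. It gives the full polynomial without assuming any of these results. The permutation sum splits into two parts according to whether $\varphi$ fixes one chosen cross, and these parts match the two contributions in a long exact sequence of Ext groups. Since all exponents in the permutation sum have the same parity, the sequence breaks into short exact sequences. We never need decomposition numbers, characters of projective or tilting modules, raising operators, or canonical bases. For the finite character formula, one inclusion–exclusion replaces both the technical Lemma 4.6 of [SZ] and Brion's theorem.

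Several ingredients have earlier sources.

* The recursion (1) below is the Lascoux–Schützenberger recursion [LS, Lemme 6.6].
* Computing Ext groups by translation and parity is the method of Enright and Shelton [ES]; see also [B, §4] and [BS2, §5].
* The statements in Section 3 are known (see [Se, B, BS4]). We give short direct proofs.
* The description by maps $\varphi$ is Sergeev's. The two operations in Lemma 2 occur, without the grading, in his involution argument [S1].

### 1.4 Standard facts used

We use the PBW theorem, elementary homological algebra, and the Weyl and Pieri formulas for $\mathfrak g_0$. Pieri's rule says that tensoring a simple $\mathfrak{gl}(k)$-module of highest weight $\nu$ with the natural module, or its dual, gives each simple module of dominant highest weight $\nu+\eta$ once. Here $\eta$ runs over the weights of the tensoring module.

We also use the classical central elements (see [CW, §2.2]):

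> For each $k\ge1$, some central element of $U(\mathfrak g)$ acts on every $K(\lambda)$ by the scalar $\sum_{a\in A_\lambda}a^k-\sum_{b\in B_\lambda}b^k$.

Together with $m-n$, these scalars determine the function $1_{A_\lambda}-1_{B_\lambda}$, that is, the core.

Let $\mathcal F$ be the category of finite-dimensional weight modules in which the $\nu$-weight space has parity $\sum_j(\nu,\delta_j)\bmod 2$. The central elements decompose it as $\mathcal F=\bigoplus_c\mathcal F_c$, where $c$ runs over the cores. If $\lambda$ has core $c$, then $K(\lambda)$ and $L(\lambda)$ lie in $\mathcal F_c$.

## 2. A recursion for the permutation sum

Fix a core $c$ whose weights have at least one cross, and a free position $p$. The *type* of a dominant weight $\nu$ with core $c$ is its pair of symbols at $p,p+1$. There are two cases.

**(I)** *The position $p+1$ is in the core.* Let $\nu'$ be obtained from $\nu$ by interchanging the symbols at $p$ and $p+1$.

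**(II)** *The position $p+1$ is free.* If $\nu$ has type ${\times}{\circ}$ or ${\circ}{\times}$, let $\nu'$ be obtained by replacing this pair with ${<}{>}$. Otherwise $\nu'$ is undefined. If $\nu$ has type ${\times}{\circ}$, let $\nu^+$ be obtained by replacing the pair with ${\circ}{\times}$.

In each case the weights $\nu'$ have a common core, which we call $c'$.

**Lemma 2.** *Let $\lambda,\mu$ have core $c$. In case (I), $P_{\lambda,\mu}=P_{\lambda',\mu'}$. In case (II), if $\mu$ has type ${\times}{\circ}$, then*
$$P_{\lambda,\mu}=qP_{\lambda,\mu^+}+R,\qquad 
R=\begin{cases}P_{\lambda',\mu'}&\text{if $\lambda$ has type }{\times}{\circ},\\ 0&\text{otherwise.}\end{cases}\tag{1}$$

*Proof.* In case (I) the diagrams with their cores deleted do not change, so neither does $P$.

In case (II), the transposition $\tau=(p\ \ p+1)$ maps $X_\mu$ onto $X_{\mu^+}$ preserving order. Hence $\varphi\mapsto\tau\varphi$ is a bijection from the admissible maps for $(\lambda,\mu)$ with $\varphi^{-1}(p)\ne p$ onto the admissible maps for $(\lambda,\mu^+)$. It preserves inversions, and $\ell(\lambda,\mu)=\ell(\lambda,\mu^+)+1$. So these maps contribute $qP_{\lambda,\mu^+}$.

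The remaining admissible maps have $p\in X_\lambda$ and $\varphi(p)=p$. If $p+1$ were also in $X_\lambda$, then $p\lhd p+1$ would force $p<\varphi(p+1)\le p+1$. This is impossible because $p+1\notin X_\mu$. So such maps exist only if $\lambda$ has type ${\times}{\circ}$.

Assume that it does. Removing the adjacent matched brackets at $p,p+1$ leaves the other caps unchanged. For a bijection that fixes $p$ and satisfies $\varphi(x)\le x$, the nesting conditions involving $p$ hold automatically. Indeed, nothing lies under the cap of $p$, and $x\lhd p$ gives $\varphi(x)\le x<p$. Thus restriction to $X_\lambda\setminus\{p\}$ is a bijection from the remaining maps onto the admissible maps for $(\lambda',\mu')$.

Let $k=\#\{x:\varphi(x)<p<x\}$. Restriction removes exactly $k$ inversions. Also, $\ell(\lambda,\mu)$ is the sum over $x$ of the number of free positions in $(\varphi(x),x]$. Exactly $k$ of these intervals contain both $p$ and $p+1$, and the others contain neither. So $\ell$ drops by $2k$, and $\ell-2\operatorname{inv}$ is preserved. ∎

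## 3. Translation

Keep the notation of Section 2. Let $V=\mathbb C^{m|n}$. Put $E=V^*$ if position $p+1$ carries $>$, and $E=V$ otherwise. Define
$$T=\operatorname{pr}_{c'}(E\otimes-):\mathcal F_c\to\mathcal F_{c'},\qquad 
T^*=\operatorname{pr}_{c}(E^*\otimes-):\mathcal F_{c'}\to\mathcal F_{c}.$$
These functors are exact and adjoint, so
$$\operatorname{Ext}^i(T^*M,N)\cong\operatorname{Ext}^i(M,TN).\tag{2}$$

**Lemma 3.** *We have $TK(\nu)\cong K(\nu')$ if $\nu'$ is defined, and $TK(\nu)=0$ otherwise. The module $T^*K(\kappa)$ has a filtration whose factors are the $K(\nu)$ with $\nu'=\kappa$, each occurring once. In case (I) this gives $T^*K(\nu')\cong K(\nu)$. In case (II), for $\nu$ of type ${\times}{\circ}$, it gives an exact sequence*
$$0\to K(\nu^+)\to T^*K(\nu')\to K(\nu)\to0.\tag{3}$$

*Proof.* The module $E\otimes K(\nu)$ is induced from $E\otimes L_0(\nu)$. Filter the latter by degree and apply Pieri's rule. We obtain a filtration of $E\otimes K(\nu)$ with one factor $K(\nu+\eta)$ for each weight $\eta$ of $E$ such that $\nu+\eta$ is dominant. The factors of higher degree form a submodule, since $\mathfrak g_1$ raises degree. The same holds for $E^*$.

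Adding $\epsilon_i$ moves an element of $A_\nu$ one step right, and adding $\delta_j$ moves an element of $B_\nu$ one step left. Subtracting them does the opposite. The result is dominant exactly when the new position is not already in that set. A move changes the core at precisely the two positions involved, so only moves between $p$ and $p+1$ survive the projection. The possible moves are:
$$\begin{array}{c|cccc|cc}
\nu&{\circ}{>}&{\times}{>}&{\circ}{<}&{\times}{<}&{\times}{\circ}&{\circ}{\times}\\ \hline
\eta&-\epsilon_i&-\delta_j&\delta_j&\epsilon_i&\epsilon_i&\delta_j\\ \hline
\nu+\eta&{>}{\circ}&{>}{\times}&{<}{\circ}&{<}{\times}&{<}{>}&{<}{>}
\end{array}$$
This proves the claim for $T$. For $T^*$, read the moves backwards. The order of the factors in (3) follows from $|\nu^+|=|\nu|+1$. ∎

**Lemma 4.** *In case (II), if $\nu$ has type ${\times}{\circ}$, then $L(\nu)$ is a composition factor of $K(\nu^+)$.*

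*Proof.* We have $\nu^+=\nu+\gamma$ for an odd positive root $\gamma$ with $(\nu+\rho,\gamma)=(\gamma,\gamma)=0$. As $\mathfrak g_{-1}\cong(\mathbb C^m)^*\otimes\mathbb C^n$, Pieri's rule gives a $\mathfrak g_0$-highest vector $v\neq0$ of weight $\nu$ in $\mathfrak g_{-1}\otimes L_0(\nu^+)\subset K(\nu^+)$.

Let $e_{ij}$ be the matrix units and $[j]$ the parity of the index $j$. On a $\mathfrak g_0$-highest vector of weight $\eta$, the Casimir element $\sum_{i,j}(-1)^{[j]}e_{ij}e_{ji}$ acts as
$$(\eta+2\rho_0-2\rho_1,\eta)+2\sum_{i\le m<j}e_{ji}e_{ij}.$$
It acts on all of $K(\nu^+)$ by the value of the first term at $\eta=\nu^+$. The first term has the same value at $\eta=\nu$, since the difference is $2(\nu+\rho,\gamma)+(\gamma,\gamma)=0$. Therefore
$$\sum_{i\le m<j}e_{ji}(e_{ij}v)=0.$$
Each $e_{ij}v$ in this sum lies in $L_0(\nu^+)$, so by PBW each is zero. Thus $\mathfrak g_1v=0$, and $v$ generates a nonzero quotient of $K(\nu)$. ∎

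**Lemma 5.** *In case (I), $TL(\lambda)\cong L(\lambda')$. In case (II), $TL(\lambda)\cong L(\lambda')$ if $\lambda$ has type ${\times}{\circ}$, and $TL(\lambda)=0$ otherwise.*

*Proof.* The module $TL(\lambda)$ is a quotient of $TK(\lambda)$, so it vanishes if $\lambda'$ is undefined. Otherwise it is a quotient of $K(\lambda')$.

Suppose $L(\kappa)$ is a simple submodule of $TL(\lambda)$. Then $\operatorname{Hom}(T^*K(\kappa),L(\lambda))\ne0$ by (2), so $\kappa=\lambda'$ by Lemma 3. This submodule therefore contains the highest weight vector, which generates $TL(\lambda)$. Hence $TL(\lambda)$ is $L(\lambda')$ or $0$.

In case (I), and for type ${\times}{\circ}$ in case (II), $T^*K(\lambda')$ maps onto $L(\lambda)$ by Lemma 3. So $TL(\lambda)\ne0$ by (2).

It remains to treat $\lambda=\nu^+$, of type ${\circ}{\times}$. By Lemma 4, both $L(\lambda)$ and $L(\nu)$ are composition factors of $K(\lambda)$. We have just shown that $TL(\nu)\cong L(\lambda')$. But $L(\lambda')$ occurs only once in $TK(\lambda)\cong K(\lambda')$, so $TL(\lambda)=0$. ∎

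## 4. Proof of Theorem 1

The Koszul resolution of $K(\mu)$ has terms $U(\mathfrak g)\otimes_{U(\mathfrak g_0)}(S^i\mathfrak g_1\otimes L_0(\mu))$, where $S^i$ is the ordinary symmetric power. These terms are projective in $\mathcal F$. Applying $\operatorname{Hom}(-,L(\lambda))$ gives the $L_0(\mu)$-multiplicity space of the standard complex $S^\bullet\mathfrak g_1^*\otimes L(\lambda)$ for $H^\bullet(\mathfrak g_1,L(\lambda))$. Hence
$$K_{\lambda,\mu}(q)=\sum_i\dim\operatorname{Ext}^i_{\mathcal F}(K(\mu),L(\lambda))\,q^i .$$
In particular, $K_{\lambda,\mu}=0$ if the cores differ.

Now let the cores agree, and put $d=|\lambda|-|\mu|=\sum_s(a_s-b_s)$.

**Base case: $d\le0$.** This includes $r=0$. The weights of $S^i\mathfrak g_1^*\otimes L(\lambda)$ have degree at most $|\lambda|-i$. So the part of the complex of degree at least $|\lambda|$ is just $L_0(\lambda)$, at $i=0$. Thus $K_{\lambda,\mu}=\delta_{\lambda\mu}$. An admissible map satisfies $\varphi(x)\le x$ and $\sum_x(x-\varphi(x))=d\le 0$, so it must be the identity. Thus $P_{\lambda,\mu}=\delta_{\lambda\mu}$ too.

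**Inductive step: $d>0$.** Let $p=b_r$ be the rightmost cross of $\mu$, and let $e$ be the number of core positions to its right. We use lexicographic induction on $(r,d,e)$.

In case (I), equation (2) and Lemmas 3 and 5 give $K_{\lambda,\mu}=K_{\lambda',\mu'}$. In passing to $(\lambda',\mu')$, one cross of $\mu$ and at most one cross of $\lambda$ move one step right. So $r$ is unchanged, $d$ does not increase, and $e$ decreases. Induction and Lemma 2 finish this case.

In case (II), $\mu$ has type ${\times}{\circ}$. Write $L=L(\lambda)$. By (2) and (3) there is a long exact sequence
$$\cdots\to\operatorname{Ext}^{i-1}(K(\mu^+),L)\to\operatorname{Ext}^i(K(\mu),L)\to\operatorname{Ext}^i(K(\mu'),TL)\xrightarrow{f_i}\operatorname{Ext}^i(K(\mu^+),L)\to\cdots$$
The pair $(\lambda',\mu')$, when defined, has smaller $r$. The pair $(\lambda,\mu^+)$ has the same $r$ and smaller $d$. So by induction and Lemma 5, the sources of the maps $f_i$ have Poincaré polynomial $R$, as in (1), and their targets have Poincaré polynomial $P_{\lambda,\mu^+}$.

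By definition, all exponents of $P_{\lambda,\mu}$ have the same parity. Both summands in $P_{\lambda,\mu}=qP_{\lambda,\mu^+}+R$ have nonnegative coefficients. Hence $R$ and $P_{\lambda,\mu^+}$ have no exponent in common, and every $f_i$ is zero. Therefore
$$K_{\lambda,\mu}=qP_{\lambda,\mu^+}+R=P_{\lambda,\mu}.$$

**Nonvanishing.** If $b_s\le a_s$ for all $s$, the increasing bijection is admissible. Conversely, an admissible map sends $a_1,\dots,a_s$ to $s$ distinct crosses of $\mu$ that are at most $a_s$, so $b_s\le a_s$. ∎

## 5. Characters and dimensions

Let $W=\mathfrak S_m\times \mathfrak S_n$ and $D=\prod_{\alpha\in\Delta_0^+}(e^{\alpha/2}-e^{-\alpha/2})$. For a weight $\nu$ and a subset $\Gamma\subseteq\Delta_1^+$, put
$$\chi_\Gamma(\nu)=D^{-1}\sum_{w\in W}\operatorname{sgn}(w)\,w\Big(e^{\nu+\rho_0}\prod_{\beta\in\Delta_1^+\setminus\Gamma}(1+e^{-\beta})\Big).$$
Then $\chi_\emptyset(\nu)$ is $W$-alternating in $\nu+\rho$, and it equals $\operatorname{ch}K(\nu)$ for dominant $\nu$. All infinite sums below are finite in each degree.

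Fix a dominant $\lambda$, with crosses $a=(a_1,\dots,a_r)$. Let $\gamma_s=\epsilon_{m_s}-\delta_{n_s}$ be the root with $(\lambda+\rho,\epsilon_{m_s})=(\lambda+\rho,\delta_{n_s})=a_s$, and let $\Gamma=\{\gamma_1,\dots,\gamma_r\}$. For $x\in\mathbb Z^r$ put
$$\lambda[x]=\lambda-\sum_s(a_s-x_s)\gamma_s .$$
Thus $\lambda[x]+\rho$ is obtained from $\lambda+\rho$ by replacing both entries $a_s$ by $x_s$. Define
$$k(x)=(-1)^{\sum_s(a_s-x_s)}\chi_\emptyset(\lambda[x]),\qquad 
N(x)=(-1)^{\sum_s(a_s-x_s)}\chi_\Gamma(\lambda[x]).$$
Inequalities between vectors are entrywise. Let
$$S^\lambda=\{\sigma\in\mathfrak S_r:\ \sigma^{-1}(s)<\sigma^{-1}(t)\text{ whenever }a_s\lhd a_t\},\qquad g^\sigma_s=\min_{t\ge s}a_{\sigma(t)}.$$
A composition $\mathbf i=(i_1,\dots,i_l)$ of $r$ cuts $1,\dots,r$ into consecutive blocks of lengths $i_1,\dots,i_l$. Let $g^{\sigma,\mathbf i}$ be obtained from the weakly increasing vector $g^\sigma$ by replacing each entry with the first entry of its block.

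**Theorem 6** ([SZ, Theorems 4.2, 4.9, 4.14]).

(a) *(The conjecture of [VHKT].) We have $\operatorname{ch}L(\lambda)=\sum_x k(x)$, summed over all $x\le a$ such that $x_s\le x_t$ whenever $a_s\lhd a_t$.*

(b) *With $\mathbf i=(i_1,\dots,i_l)$ running over the compositions of $r$,*
$$\operatorname{ch}L(\lambda)=\sum_{\sigma\in S^\lambda}\sum_{\mathbf i}\frac{(-1)^{r-l}}{i_1!\cdots i_l!}\,N(g^{\sigma,\mathbf i}).$$

(c) *The dimension of $L(\lambda)$ is obtained from (b) by replacing each $N(x)$ with*
$$(-1)^{\sum_s(a_s-x_s)}\sum_{B\subseteq\Delta_1^+\setminus\Gamma}\ \prod_{\alpha\in\Delta_0^+}\frac{(\alpha,\ \lambda[x]+\rho_0-\sum_{\beta\in B}\beta)}{(\alpha,\rho_0)}.$$

*Proof.* (a) Take the Euler characteristic of $S^\bullet\mathfrak g_1^*\otimes L(\lambda)$ and multiply by $\prod_{\beta\in\Delta_1^+}(1+e^{-\beta})$. This gives
$$\operatorname{ch}L(\lambda)=\sum_\mu K_{\lambda,\mu}(-1)\operatorname{ch}K(\mu).\tag{4}$$

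The function $k(x)$ is symmetric, because permuting $x$ permutes the $\epsilon$-entries and the $\delta$-entries with equal signs. It vanishes if two entries of $x$ coincide or if an entry is a core position.

Let $\mu$ have the same core as $\lambda$, with crosses $b=(b_1,\dots,b_r)\le a$. Sorting $\lambda[b]+\rho$ into $\mu+\rho$ takes one transposition for each $s$ and each core position between $b_s$ and $a_s$. The number of these transpositions is $\sum_s(a_s-b_s)-\ell(\lambda,\mu)$. Hence
$$k(b)=(-1)^{\ell(\lambda,\mu)}\operatorname{ch}K(\mu).$$

Now substitute Theorem 1 into (4), and encode each pair $(\mu,\varphi)$ by $x_s=\varphi(a_s)$. That pair contributes $k(b)=k(x)$. The vectors obtained are exactly those in (a) whose entries are distinct and free. All other terms of (a) vanish.

(b) Summing geometric series in the $-e^{-\gamma_s}$ gives, for every $g\in\mathbb Z^r$,
$$\sum_{y\le g}k(y)=N(g).\tag{5}$$
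Only vectors with distinct entries contribute to our sums, so we consider only those.

Sort each $x$ in (a), writing $y_s=x_{\sigma(s)}$ with $y_1<\dots<y_r$. The nesting conditions become $\sigma\in S^\lambda$. As $y$ is increasing, the bounds $y_s\le a_{\sigma(s)}$ are equivalent to $y\le g^\sigma$. Writing $[\,\cdot\,]$ for the indicator of a condition, we get
$$\operatorname{ch}L(\lambda)=\sum_{\sigma\in S^\lambda}\ \sum_{y\le g^\sigma}k(y)\prod_{s=1}^{r-1}\big(1-[y_s>y_{s+1}]\big).$$

Expand the product. Its terms correspond to the compositions $\mathbf i$ of $r$. The term for $\mathbf i$ has sign $(-1)^{r-l}$ and requires $y$ to decrease on each block. For such $y$, the condition $y\le g^\sigma$ is equivalent to $y\le g^{\sigma,\mathbf i}$, since $g^\sigma$ is weakly increasing.

The set $\{y\le g^{\sigma,\mathbf i}\}$ and the function $k$ are invariant under permutations within blocks. Each orbit has $i_1!\cdots i_l!$ elements, and exactly one of them decreases on every block. By (5), the sum of $k$ over those elements is $N(g^{\sigma,\mathbf i})/(i_1!\cdots i_l!)$. This proves (b).

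(c) Expand the product in $\chi_\Gamma$ as a sum over subsets $B$, and apply Weyl's dimension formula to each term. That formula holds for non-dominant weights too, since both of its sides are alternating. ∎

**Remark 7 (Sergeev's formula).** The same expansion gives the main formula of [S1] without Brion's theorem. The covering pairs of $\lhd$ are the edges of a rooted forest on $\{1,\dots,r\}$. In (a), write $[x_s<x_t]=1-[x_s>x_t]$ on each edge and expand.

For a set $J$ of edges, the corresponding term requires $x$ to decrease away from the root in each component of the spanning subforest $J$. The bound $x\le a$ then becomes $x\le a^J$, where $a^J_s$ is the entry of $a$ at the root of the component of $s$. Let $h_J(s)$ count the descendants of $s$ in $J$, including $s$. By the hook formula for trees, a fraction $1/\prod_s h_J(s)$ of the orderings within components decrease away from the roots. So (5) gives
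$$\operatorname{ch}L(\lambda)=\sum_J\frac{(-1)^{|J|}}{\prod_s h_J(s)}\,N(a^J).$$

**Remark 8 (Reduction to $\mathfrak{gl}(r|r)$).** Let $\bar\lambda$ be the $\mathfrak{gl}(r|r)$-weight with crosses $\bar a_1,\dots,\bar a_r$. The map $\lambda\mapsto\bar\lambda$ is a bijection from the dominant weights with a given core to the dominant $\mathfrak{gl}(r|r)$-weights with empty core. Theorem 1 gives $K_{\lambda,\mu}=K_{\bar\lambda,\bar\mu}$. Inverting the unitriangular system (4) then gives $[K(\lambda):L(\mu)]=[K(\bar\lambda):L(\bar\mu)]$. This is the correspondence of [SZ, Theorem 3.29].

## 6. Comparison with the notation of Su and Zhang

This section only compares definitions.

**Order.** The typical tuple of [SZ] is the core, and the atypical tuple is $(a_1,\dots,a_r)$. Their relation $\mu\preccurlyeq\lambda$ says that the cores agree and $b_s\le a_s$ for all $s$.

**Length.** We have $a_s=\lambda_{m_s}+m+1-m_s$, and there are $(m-m_s)+(n_s-1)-2(s-1)$ core positions to the left of $a_s$. So their height $h_s(\lambda)=\lambda_{m_s}-n_s+s$ equals $\bar a_s-s$. Their length $\sum_s(h_s(\lambda)-h_s(\mu))$ is therefore our $\ell(\lambda,\mu)$.

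**Nesting.** For $s<t$, they call $\gamma_s,\gamma_t$ *strongly $c$-related* if $h_u(\lambda)-h_s(\lambda)<u-s$ for all $s<u\le t$. This inequality says that $(a_s,a_u]$ contains fewer circles than crosses. It holds for every $a_u$ under the cap of $a_s$, and it fails for the first cross beyond that cap. So being strongly $c$-related means exactly $a_s\lhd a_t$, and their $S^\lambda$ is ours.

**The polynomial.** Their set $S^{\lambda,\mu}$ consists of the $\sigma\in S^\lambda$ with $b_s\le a_{\sigma(s)}$ for all $s$. The rule $\varphi(a_{\sigma(s)})=b_s$ identifies it with the set of admissible maps, and $\ell(\sigma)=\operatorname{inv}\varphi$. Thus Theorem 1 is their formula
$$K_{\lambda,\mu}(q)=q^{\ell(\lambda,\mu)}\sum_{\sigma\in S^{\lambda,\mu}}q^{-2\ell(\sigma)}.$$

**The character formulas.** The weights $\lambda[x]$ in Theorem 6(a) form their truncated cone. Their operation $\uparrow$ replaces $x_s$ by $\min_{t\ge s}x_t$, so $(\sigma\cdot\lambda)_\uparrow=\lambda[g^\sigma]$. Their permutation $\pi\in C_r$ attached to $\mathbf i$ moves the first entry of each block to the end of that block. Hence
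$$(\pi\cdot(\sigma\cdot\lambda)_\uparrow)_\uparrow=\lambda[g^{\sigma,\mathbf i}],\qquad \ell(\pi)=r-l,\qquad \frac1{r!}\binom r\pi=\frac1{i_1!\cdots i_l!}.$$
So parts (b) and (c) of Theorem 6 agree term by term with their formulas.
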